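\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{MergeSort Is a $\Theta(n)$-Approximation for Ranking Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sorting algorithms as methods for ranking the $n$ players of a round-robin tournament. The \emph{cost} of a ranking is the number of matches won by the lower-ranked player, and minimizing it is the feedback arc set problem on tournaments. Ailon, Charikar and Newman showed that randomized QuickSort is a $3$-approximation. They asked whether other standard sorting algorithms, MergeSort in particular, give similar guarantees.

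We show that MergeSort does not. On a uniformly shuffled input, its worst-case expected approximation ratio is $\Theta(n)$, and the best of polynomially many independent runs can still be off by a factor of $\Omega(n/\log^2 n)$. We treat a run of MergeSort as a random single-elimination bracket, and adapt the coupling by which Schneider, Schvartzman and Weinberg bounded the gains from match-fixing in such brackets. The lower bound extends to Kemeny rank aggregation. We also give polynomial lower bounds for HeapSort and four other textbook sorting algorithms.
\end{abstract}

\section{Introduction}

In the 2008 college football season Texas beat Oklahoma, Texas Tech beat Texas, and Oklahoma beat Texas Tech. Any ranking of the three teams had to contradict a result on the field. The same difficulty arises when a majority of voters compares candidates, or when a language model compares documents. A tempting response is to ignore the cycles and hand the comparisons to a sorting routine. Document rankers, for instance, have been built by running HeapSort with a language model as the comparator~\cite{Qin}.

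How good is the resulting ranking? The usual measure is the number of results that it contradicts, divided by the smallest number that any ranking contradicts. Ailon, Charikar and Newman~\cite{ACN} proved that QuickSort with random pivots has expected ratio at most $3$ on every tournament. Among the open problems at the end of their paper, they asked whether other standard sorting algorithms, such as MergeSort, yield similar approximations.

QuickSort's guarantee relies on its random choices, so the fair competitor is MergeSort on a randomly shuffled input. (A lower bound for this version also holds for the worst input order.) There is good reason to expect it to do well. A wrong comparison between distant players is expensive, but MergeSort rarely compares distant players, and the two effects cancel. Indeed, if any single match of a transitive tournament is reversed, the expected cost of MergeSort is $O(1)$. We show that many reversed matches can nevertheless be made to reinforce one another.

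\subsection{Our Results}

We determine the approximation ratio of shuffled MergeSort up to a constant factor: it is $\Theta(n)$. For the lower bound (Theorem~\ref{thm:lower}), we construct a tournament that has a ranking of cost $O(n)$, but on which MergeSort pays $\Omega(n^2)$ with constant probability. For the upper bound (Theorem~\ref{thm:upper}), we show that the expected cost is always at most $O(n)$ times the optimum.

The construction has a polylogarithmic number of strong players, called \emph{blockers}, each of whom loses to one narrow band of weak players. In the final merge, a succession of blockers in the left list lets the right list pass. The obstacle is that blockers also act in earlier merges. A constant fraction of them can be expected to meet their bands too soon, and they then drag other players out of place. A single dragged player in the right list could release the entire left list. We arrange for the dragged players to collect in a few sorted piles, and add further blockers to let the piles through.

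To control the earlier merges we use an idea of Schneider, Schvartzman and Weinberg~\cite{SSW}. They showed that bad brackets are rare by swapping parts of each one in two different ways, so that both maps are injective and their images are disjoint. The delicate point in their proof is to make the height of the swap recoverable. We apply this method to brackets in which $m$ marked players all reach a given player in the same round, and obtain $2^{m-2}$ injections with disjoint images. The swaps can be made in several parts of the bracket at once. The resulting Lemma~\ref{lem:coupling} supplies every estimate that the lower bound needs about the earlier merges.

Repetition does not rescue MergeSort. For every $k$ up to a constant multiple of $n$, there is a tournament on which the ratio is $\Omega(n/k)$ with probability $1-e^{-\Omega(k)}$ (Theorem~\ref{thm:whp}). The $\Omega(n)$ bound also holds for Kemeny rank aggregation (Theorem~\ref{thm:kemeny}), where QuickSort is a $2$-approximation~\cite{ACN}.

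Finally, the other textbook algorithms fail for simpler reasons (Theorem~\ref{thm:others}). One reversed match forces ratio $\Omega(n^2)$ for InsertionSort, BubbleSort and SelectionSort, $\Omega(n)$ for HeapSort, and $\Omega(\sqrt n)$ for binary InsertionSort.

\subsection{Related Works}

Feedback arc set on tournaments is NP-hard~\cite{Alon} and has a polynomial-time approximation scheme~\cite{KS}. Among simple methods, ordering players by their number of wins is a $5$-approximation~\cite{CFR}, and fast combinatorial algorithms for weighted tournaments have recently been improved~\cite{OZ}. Our concern is with the behavior of the standard sorting algorithms themselves.

Closest to our work, after~\cite{ACN}, are studies of sorting algorithms as ranking heuristics by Coleman and Wirth~\cite{CW}, Schalekamp and van Zuylen~\cite{SvZ}, Brandenburg and Hanauer~\cite{BH}, and Ali and Meil\u{a}~\cite{AM}. This literature contains experiments and bad examples for a number of heuristics, and we claim no priority for our observations about the three quadratic sorts. For shuffled MergeSort we know of no earlier superconstant lower bound, and no upper bound better than the trivial $O(n^2)$.

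A separate line of work assumes that comparisons err at random. Alonso et al.~\cite{Alonso} analyzed QuickSort in this model, and conjectured that MergeSort makes the same order of inversions when the error probability is $\Theta(1/n)$. Other algorithms have been designed specifically for persistent random errors~\cite{BM,GLLP}. In our setting the errors are chosen by an adversary, and only the shuffle is random.

The paper~\cite{SSW} is about incentives. It shows that two colluding players gain at most $1/3$ in a random single-elimination bracket, and it does not consider rankings. Besides its coupling method, we borrow its superman--kryptonite tournament, in which the best player loses only to the worst. Our blockers are variants of the superman.

\subsection{Conclusions and Future Work}

Of the seven textbook algorithms discussed here, only QuickSort has a constant approximation ratio. Our lower bound for MergeSort is asymptotic, and its constants are extremely poor, so it does not conflict with good performance on typical data. It exploits the fact that the standard merge lets one player hold back a whole list. This suggests changing the merge.

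\begin{question}
Is there a merging procedure with a linear number of comparisons for which shuffled MergeSort is an $O(1)$-approximation?
\end{question}

We have also not matched two of the bounds in Theorem~\ref{thm:others}.

\begin{question}
What are the approximation ratios of HeapSort and binary InsertionSort on a shuffled input?
\end{question}

\section{Preliminaries and Notation}

Players are the integers $1,\dots,n$, and intervals are intervals of integers. We call $x$ \emph{better} than $y$, and $y$ \emph{worse} than $x$, if $x<y$. These words refer only to the numbering.

\begin{definition}
A \emph{tournament} $T$ specifies, for every pair of players, which one \emph{beats} the other. An \emph{upset} is a pair $x<y$ in which $y$ beats $x$. In this case $x$ is a \emph{victim} of $y$.
\end{definition}

\begin{definition}
A \emph{ranking} is an ordering of the players. Its \emph{cost} is the number of pairs in which the later player beats the earlier one, and $\OPT(T)$ is the minimum cost. An \emph{inversion} is a pair in which the later player is the better one.
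\end{definition}

Thus $\OPT(T)$ is at most the number of upsets. The cost of a ranking is at most its number of inversions plus the number of upsets.

\begin{definition}
The \emph{approximation ratio} of a randomized algorithm on $n$ players is the maximum of $\E[\mathrm{cost}]/\OPT(T)$ over tournaments with $\OPT(T)>0$.
\end{definition}

Disjoint parts of a random permutation are not independent, but the following known inequality is an adequate substitute. It is a case of the Brascamp--Lieb inequalities on the symmetric group~\cite{CLL,BCLM}. We recall the standard proof.

\begin{lemma}\label{lem:BL}
Let $\pi$ be a uniformly random bijection between two finite sets, and let $D_1,\dots,D_k$ be disjoint subsets of its domain. If $f_h(\pi)\ge 0$ depends only on $\pi|_{D_h}$, then $\E\prod_h\sqrt{f_h}\le\prod_h\sqrt{\E f_h}$.
\end{lemma}

\begin{proof}
By continuity we may assume $f_h>0$. Consider the walk that applies each transposition $\tau$ of the domain at rate $1$, and let $u_h(t,\pi)$ be the expectation of $f_h$ at time $t$, starting from $\pi$. Transposing values instead gives the same walk, so $u_h(t,\pi)$ depends only on $t$ and $\pi|_{D_h}$. Hence for each $\tau$, at most two of the ratios $r_h=u_h(t,\pi\tau)/u_h(t,\pi)$ differ from $1$. With $F=\prod_h\sqrt{u_h}$, the AM--GM inequality gives
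\[
\frac{d}{dt}\E F=\sum_\tau\E\Big[F\sum_h\frac{r_h-1}{2}\Big]\ge\sum_\tau\E\Big[F\Big(\prod_h\sqrt{r_h}-1\Big)\Big]=\sum_\tau\E[F(\pi\tau)-F(\pi)]=0.
\]
Finally, $u_h\to\E f_h$ as $t\to\infty$.
\end{proof}

\subsection{MergeSort as a Random Bracket}

\begin{definition}
Consider the binary tree with $n$ leaves in which a node with $m\ge2$ leaves has children with $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ leaves. A \emph{bracket} is a bijection between these leaves and the players. A \emph{subtree} is a node together with its descendants, and $|S|$ is the number of leaves of a subtree $S$. For players $u\ne v$, we write $B(u|v)$ for the largest subtree that contains $u$ but not $v$.
\end{definition}

The subtrees $B(u|v)$ and $B(v|u)$ are siblings. Any two subtrees are nested or disjoint. A subtree at depth $h$ has $\lfloor n/2^h\rfloor$ or $\lceil n/2^h\rceil$ leaves, which is within a factor of $2$ of $n/2^h$.

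\begin{definition}
To \emph{merge} two lists, repeatedly compare their first players (the \emph{heads}) and move the winner to the output. When one list is empty, output the rest of the other. The \emph{list} of a leaf consists of its player, and the list of any other subtree is the merge of its children's lists. \emph{MergeSort} draws a uniformly random bracket and returns the list of the root.
\end{definition}

When $n$ is a power of two, the first player returned is the champion of the random single-elimination bracket of~\cite{SSW}. We will use the following fact, valid in every tournament:
\begin{equation}\label{eq:path}
\text{each player in a list beats her immediate successor.}
\end{equation}
This holds by induction, since the successor either lost to her as the other head or followed her in an input list.

\section{Main Result}

\subsection{A coupling for random brackets}

Suppose that $G$ is a large set of players between $x$ and $y$. Normally some member of $G$ joins the list of $y$ before $x$ does, and prevents $x$ and $y$ from being compared. The next lemma bounds the probability that this protection fails, possibly in several places at once.

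\begin{lemma}\label{lem:coupling}
Let $G,X_1,\dots,X_k,\{y_1\},\dots,\{y_k\}$ be disjoint sets of players, with $|G|=g\ge1$ and $|X_h|\in\{1,2\}$. Put $X=\bigcup_hX_h$. Consider the event that for every $h$ there is a subtree $V_h$ such that $V_h\cap X=X_h$, and one child of $V_h$ contains $y_h$ but no member of $G\cup X$. In a uniformly random bracket, this event has probability at most $24^k g^{-|X|}$.
\end{lemma}

\begin{proof}
Call the members of $G\cup X$ \emph{marked}. In any bracket, let $V_h$ be the smallest subtree that contains $y_h$ and a marked player. When the event occurs, these are the subtrees in its definition, and they are disjoint because $V_h\cap X=X_h$. For a vector $m$ of $k$ positive integers, call a bracket \emph{$m$-bad} if the $V_h$ are disjoint and each $V_h$ has exactly $m_h$ marked players. We first show that
\begin{equation}\label{eq:bad}
\Pr[m\text{-bad}]\le\prod_h2^{2-m_h}.
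\end{equation}

For each leaf $\lambda$ and each larger subtree $V$ containing it, call the child containing $\lambda$ \emph{near} and the other child \emph{far}. Fix in advance a matching between far leaves and near leaves other than $\lambda$ that misses at most two far leaves. This is possible because the sizes of the children differ by at most one.

Take an $m$-bad bracket, and in each $V_h$ use the matching for the leaf of $y_h$. All marked players of $V_h$ are far, and at least $r_h=\max(m_h-2,0)$ of them occupy matched leaves. Number the leftmost $r_h$ of these in order. For each tuple $I=(I_1,\dots,I_k)$ with $I_h\subseteq[r_h]$, let $\sigma_I$ swap the players indexed by $I_h$ with the occupants of their matched leaves, for every $h$. No $y_h$ moves.

We can recover both the bracket and $I$ from the image. The near child now has $|I_h|<m_h$ marked players, so $V_h$ is the smallest subtree that contains $y_h$ and at least $m_h$ marked players. The marked players in its near child are exactly those that were moved. Swapping them back restores the bracket and identifies $I$. So the $\prod_h2^{r_h}$ maps $\sigma_I$ are injective and have disjoint images, which proves~\eqref{eq:bad}.

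Permuting the marked players among their leaves preserves $m$-badness and the subtrees $V_h$. So given that the bracket is $m$-bad, the probability that $X_h\subseteq V_h$ for all $h$ is at most $g^{-|X|}\prod_hm_h^2$. Summing over $m$, and using $\sum_{t\ge1}t^22^{2-t}=24$, proves the lemma.
\end{proof}

Taking $k=1$, for distinct players $x,y,f\notin G$ we obtain
\begin{align}
\Pr[B(y|x)\cap G=\emptyset]&\le 24/g,\label{eq:one}\\
\Pr[B(y|x)\cap G=\emptyset\text{ and }f\in B(x|y)]&\le24/g^2.\label{eq:two}
\end{align}
These bounds already show that a lower bound for MergeSort cannot come from one upset.

\begin{proposition}
If $T$ has a single upset, then the expected cost of MergeSort is $O(1)$.
\end{proposition}

\begin{proof}
Let $y$ beat $x<y$, and let $G$ be the set of $g$ players strictly between them. The output is increasing unless $x$ and $y$ are compared, which requires $B(y|x)\cap G=\emptyset$. If they are compared, then $x$ and the members of $B(x|y)\cap G$ are placed directly behind $y$ and stay there. Each is the later player in at most $g+1$ inversions, and there are no other inversions. For $g\ge2$, apply~\eqref{eq:one}, and apply~\eqref{eq:two} to $G\setminus\{f\}$ for each $f\in G$. The expected number of inversions is at most $(g+1)(24/g+24g/(g-1)^2)=O(1)$. The case $g\le1$ is immediate.
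\end{proof}

\subsection{Lower bound for MergeSort}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that for all large $n$, there is a tournament with $\OPT=O(n)$ on which MergeSort has cost at least $n^2/400$ with probability at least $\gamma$. In particular, the approximation ratio of MergeSort is $\Omega(n)$.
\end{theorem}

We first build the tournament. We then identify an event of constant probability, describe the lists of the two halves on this event, and follow the final merge.

\paragraph{The tournament.}
Let $\rho=10^{-4}$ and $a_j=\lfloor(1+\rho)^j\rfloor^4$. \emph{Layer} $j$ is the interval $(a_j,a_{j+1}]$, and \emph{block} $t$ is the interval $((t-1)^4,t^4]$. Every layer is a union of blocks. Let $J$ be a sufficiently large absolute constant, let $L\ge2J$, and put $N=a_{L+1}$. We allow any number $n\ge N$ of players. For $J\le j\le L$ define
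\[
s_j=\min(j,\,L+J-j),\qquad \ell_j=j-\lfloor s_j/2\rfloor,\qquad c_j=a_{\ell_j}.
\]
The $s_j$ are at least $J$, take each value at most twice, and change by at most one at each step. So $c_j$ is nondecreasing. For large $J$,
\begin{equation}\label{eq:sizes}
\tfrac12\sqrt{a_j}\le c_j\le2(1+\rho)^{-2s_j}a_j\le \tfrac12a_j,\qquad a_{j+1}-a_j\le5\rho a_j.
\end{equation}

For each $J\le j\le L$, \emph{stage} $j$ is a sequence of \emph{squads}, each consisting of $s_j$ \emph{blockers} with a common \emph{target}. In order, the targets of these squads are
\[
j;\quad \max(J,\ell_j),\ \max(J,\ell_j)+1,\ \dots,\ j.
\]
List the blockers stage by stage and squad by squad, and let the $r$th blocker be player $(J+r)^4$. All other players are \emph{ordinary}. Let $O_i$ be the set of ordinary players in layer $i$.

Stage $j$ has at most $s_j\le j$ squads. If it uses target $i$, then $j-i\le s_j/2$, which implies $s_j\le2s_i$ and $j\le i+s_i\le2i$. Hence, for large $J$,
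\begin{equation}\label{eq:blockers}
\text{at most $4s_i^2$ blockers have target $i$, and each is at most }(9i^3)^4\le c_i/2.
\end{equation}
The tournament $T_{L,n}$ has exactly the following upsets.
\begin{itemize}
\item[(U1)] Every member of $O_i$ beats every blocker with target $i$.
\item[(U2)] Of any two blockers, the worse one wins.
\end{itemize}
Note that only blockers are victims. There are at most $L^3$ blockers, and $s_i\le L-i+J$, so the number of upsets is at most
\begin{equation}\label{eq:opt}
\sum_{i=J}^L4s_i^2a_{i+1}+L^6=O(N).
\end{equation}
The \emph{escorts} of the blocker $t^4$ are the other players of block $t$. There are at least $t^3$ of them. They are ordinary and lie in the same layer as the blocker.

\paragraph{An event of constant probability.}
The two children of the root are the \emph{left} and \emph{right halves}. Call the division of the players between them \emph{favorable} if:
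\begin{itemize}
\item players $1,\dots,a_J$ are all in the left half;
\item for each $t$ with $a_J<t^4\le N$, each half has at least a third of the ordinary players of block $t$;
\item the left half has at least a third of each squad.
\end{itemize}

\begin{lemma}\label{lem:split}
The division is favorable with probability at least $3^{-a_J}/2$.
\end{lemma}

\begin{proof}
Since $n\ge a_{2J}\ge100a_J$, the first condition holds with probability at least $3^{-a_J}$. Given this, each remaining player lies in either half with probability at least $0.49$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, each remaining requirement, on a set of size $m$, fails with probability at most $e^{-m/25}$. The sum of these bounds is at most $2\sum_{t>a_J^{1/4}}e^{-t^3/25}+2\sum_{s\ge J}se^{-s/25}\le1/2$.
\end{proof}

Fix a favorable division. Each half $H$ is now a uniformly random bracket on its own players. Let $G_i$ and $G_i'$ be the sets of ordinary players of $H$ in $(a_i/2,a_i]$ and in $(c_i/2,c_i]$, respectively. If $H$ contains a blocker, then it has at least a third of the ordinary players of each block from hers up to $N$. So if she has target $i$, then~\eqref{eq:blockers} gives
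\[
|G_i|\ge a_i/8,\qquad |G'_i|\ge c_i/8.
\]

An \emph{ambush} in $H$ is a pair $(x,y)$ of its players such that $x$ is a blocker with some target $i$, $y\in O_i$, and $B(y|x)\cap G_i=\emptyset$. It is \emph{lone} if $x$ is the only blocker in $B(x|y)\cup B(y|x)$ that is at most $a_{i+1}$. Call $H$ \emph{calm} if the following hold for its players.
\begin{itemize}
\item[(C1)] For all blockers $x<x'$, the subtree $B(x'|x)$ contains an escort of $x'$.
\item[(C2)] For each blocker $x$ with target $i$ and each other blocker $f\le a_{i+1}$, the subtree $B(f|x)$ contains a member of $G'_i$.
\item[(C3)] For each ambush $(x,y)$ with target $i$, apart from $x$ the subtree $B(x|y)$ contains no blocker $f\le a_{i+1}$ and no player $f\le c_i$.
\end{itemize}

\begin{lemma}\label{lem:calm}
Given a favorable division, the following holds with probability at least $1/2$. Both halves are calm, and every squad has a member in the left half who belongs to no lone ambush.
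\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:coupling} within a half. By~\eqref{eq:one}, condition (C1) fails with probability at most $\sum_{t>J}t\cdot72/t^3\le72/J$. By~\eqref{eq:one}, \eqref{eq:sizes} and~\eqref{eq:blockers}, condition (C2) fails with probability at most
\[
\sum_i4s_i^2\,a_{i+1}^{1/4}\,\frac{192}{c_i}=O\Big(\sum_{i\ge J}i^2a_i^{-1/4}\Big).
\]
For (C3), use~\eqref{eq:two} and a union bound over $x$, $y$ and $f$. The failure probability is at most
\[
\sum_i4s_i^2\,|O_i|\,(a_{i+1}^{1/4}+c_i)\,\frac{24\cdot64}{a_i^2}=O\Big(\sum_{s\ge J}s^2(1+\rho)^{-2s}\Big).
\]

Now take a squad of stage $j$ with target $i$. Let $x_1,\dots,x_k$ be its members in the left half, so $k\ge s_j/3$. Suppose that each $x_h$ belongs to a lone ambush $(x_h,y_h)$. The subtree with children $B(x_h|y_h)$ and $B(y_h|x_h)$ contains no other member of the squad. So these subtrees are disjoint, the $y_h$ are distinct, and the event of Lemma~\ref{lem:coupling} occurs with $G=G_i$ and $X_h=\{x_h\}$. Summing over the $y_h$, the probability is at most
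\[
|O_i|^k(192/a_i)^k\le(960\rho)^k\le8^{-k}\le2^{-s_j}.
\]
The sum over all squads is at most $2\sum_{s\ge J}s2^{-s}$. All four bounds tend to zero as $J$ grows, uniformly in $L$ and $n$.
\end{proof}

\paragraph{The lists of a calm half.}
We use the following bookkeeping, illustrated in Appendix~\ref{app}. Every player starts \emph{at home}, and during some merge we may assign her to a \emph{pile} $i$, where $J\le i\le L$. Her \emph{key} $\kappa$ is her own number while she is at home, and $a_{i+1}+1/2$ once she is in pile $i$. A list is \emph{tidy} if its keys are nondecreasing and, whenever its pile $i$ is nonempty:
\begin{itemize}
\item the list contains a member of $O_i$ who is at home;
\item the pile consists of one or more blockers with target $i$, followed by a possibly empty increasing sequence of ordinary players from $(c_i,a_{i+1}]$.
\end{itemize}
In particular, $\kappa(z)\ge z$ for every player $z$ of a tidy list.

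\begin{lemma}\label{lem:tidy}
In a calm half, piles can be assigned so that every list is tidy and the following hold.
\begin{itemize}
\item[(a)] Players leave home only in the merge of $B(x|y)$ with $B(y|x)$ for a lone ambush $(x,y)$. If $x$ has target $i$, those who leave are $x$ and the ordinary players of $B(x|y)$ in $(x,a_{i+1}]$.
\item[(b)] For all blockers $x<x'$ in the half, $B(x'|x)$ contains an escort of $x'$ who stays at home.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (b) holds for as long as (a) does. Let $V$ be the smallest subtree containing $x'$ and one of her escorts, say $e$. By (C1), $V$ contains no blocker better than $x'$, so $V\subseteq B(x'|x)$. Suppose that $e$ leaves home through a lone ambush $(w,y)$ with target $i$. Then $w<e\le a_{i+1}$. The subtree $B(w|y)$ contains $e\in V$ and $w\notin V$, so it contains $V$ and hence $x'$. But $x'\le a_{i+1}$, since $x'$ and $e$ share a layer. This contradicts the ambush being lone.

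We now induct on the merges. Let $P$ and $Q$ be the tidy lists of two siblings. During their merge we maintain this invariant: the output so far, followed by the remainder of either list, has nondecreasing keys. Any new pile will be output in one piece when it is created. Note that if a member $z$ of $P$ is in a pile, then some blocker $f\le z$ of $P$ is in a pile, by~\eqref{eq:blockers}. The same holds for $Q$.

The invariant can only be threatened when the heads, say $p\in P$ and $q\in Q$, satisfy $\kappa(p)<\kappa(q)$ and $q$ beats $p$. Suppose that this happens.

\emph{The player $q$ is at home.} Otherwise she is in some pile $i$, and by the invariant she is its first member, a blocker with target $i$. A member of $O_i$ has already been output, so $a_i+1\le\kappa(p)<a_{i+1}+1/2$. Thus $p$ is at home in layer $i$, and she beats $q$ by (U1) or (U2). This is a contradiction. Hence $p\le\kappa(p)<q$, and the pair is an upset.

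\emph{The upset has type (U1).} Otherwise both players are blockers. By (b), an escort $e$ of $q$ has already been output, so $e\le\kappa(p)<q$. Then $p$ is at home in the block of $q$, which contains no second blocker. So $p$ is a blocker with some target $i$, and $q\in O_i$. Since $\kappa(p)<q$, she is at home.

\emph{The pair $(p,q)$ is a lone ambush.} By the invariant, no key in $Q$ lies strictly between $p$ and $q$. Any $z\in Q\cap G'_i$ would have such a key. This is clear if $z$ is at home. If she is in pile $i'$, then $c_{i'}<z\le c_i$, so $i'<i$ and $p<\kappa(z)\le a_i+1/2<q$. Hence $Q\cap G'_i=\emptyset$, and by (C2), $Q$ has no blocker $f\le a_{i+1}$. It follows that all members of $Q$ up to $a_{i+1}$ are at home, and therefore $Q\cap G_i=\emptyset$. So $(p,q)$ is an ambush, and it is lone by (C3). Moreover, by (C3), the members of $P$ up to $a_{i+1}$ other than $p$ are ordinary, exceed $c_i$, and are at home. They follow $p$ in increasing order.

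\emph{A new pile forms.} The remaining members of $Q$ up to $a_{i+1}$ lie in $O_i$, so they beat $p$ and are output. Let $q'>a_{i+1}$ be the next head of $Q$, if there is one. She is not a blocker, since by (b) a blocker would be preceded in $Q$ by an escort exceeding $a_{i+1}$. So $p$ and the other members of $P$ up to $a_{i+1}$ all beat $q'$, and they are output consecutively. We assign them to pile $i$. This preserves the invariant and agrees with (a). The new pile has the required form, and $q\in O_i$ is at home. Any other pile $i'$ in these lists has blockers exceeding $a_{i+1}$, so no member of $O_{i'}$ has been moved.

It remains to check the case in which $P$ and $Q$ both have a pile $i$. By the invariant, these piles are merged with each other. By~\eqref{eq:path}, the first ordinary player of either pile loses to a blocker with target $i$, so she is not in $O_i$. She exceeds $c_i$, so she loses to \emph{every} blocker with target $i$. Therefore the blockers of both piles are output first, and the ordinary players follow in increasing order.
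\end{proof}

\paragraph{The final merge.}

\begin{lemma}\label{lem:trap}
Let $\gamma=3^{-a_J}/4$. With probability at least $\gamma$, the output of MergeSort on $T_{L,n}$ has at least $N^2/100$ inversions among the ordinary players of $[1,N]$.
\end{lemma}

\begin{proof}
Assume the events of Lemmas~\ref{lem:split} and~\ref{lem:calm}. By Lemma~\ref{lem:tidy}(a), we can choose from every squad a blocker who is at home in the left list. In stage $j$, let $x_j$ be the choice from the first squad, and let $x_{j,i}$ be the choice from the later squad with target $i$. By Lemma~\ref{lem:tidy}(b), the second chosen blocker of stage $j$ has an escort $e_j$ at home in the left list. Since this list is tidy, it contains the players
\[
x_j,\ e_j,\ x_{j,\max(J,\ell_j)},\ \dots,\ x_{j,j}\qquad(j=J,\dots,L)
\]
in this order.

The right list is tidy and contains only players exceeding $a_J$. So it begins with the following segments, for $j=J,\dots,L$ in turn. We give each of their players a \emph{partner} in the left list whom she beats.
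\begin{enumerate}
\item The players at home in layer $j$. They beat $x_j$, by (U1) or (U2).
\item The blockers of pile $j$, which are in decreasing order by~\eqref{eq:path} and (U2). Those worse than $x_j$ beat $x_j$. The others beat $e_j$, because $e_j$ is ordinary and $x_j<e_j\le a_j$.
\item The ordinary players of pile $j$. They are in increasing order and come from layers $\max(J,\ell_j),\dots,j$. Those in layer $i$ beat $x_{j,i}$.
\end{enumerate}
The assignment of partners preserves order. In the final merge, each of these players is therefore output before her partner. Indeed, the first one who was not would be the right head when her partner was output, and she would have won that comparison.

So all right-half players up to $N$ precede $x_{L,L}\le N/4$, and hence precede all left-half players exceeding $N/4$. As the division is favorable, the left half has at least $N/13$ ordinary players in $(N/4,N/2]$, and the right half has at least $N/7$ in $(N/2,N]$. Every such pair is inverted.
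\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the largest $L$ with $N=a_{L+1}\le n$, so that $N\ge n/2$. Each inversion between ordinary players adds one to the cost. Now apply~\eqref{eq:opt} and Lemma~\ref{lem:trap}.
\end{proof}

\subsection{MergeSort is an $O(n)$-approximation}

We next show that Theorem~\ref{thm:lower} is tight. The plan is to cut an optimal ranking at a threshold and count the players whom MergeSort carries across the cut. All but $O(\OPT)$ thresholds have few upsets nearby, and at those thresholds crossings are rare.

\begin{theorem}\label{thm:upper}
On every tournament $T$ with $n$ players, MergeSort has expected cost $O(n\cdot\OPT(T))$.
\end{theorem}

\begin{proof}
Number the players by an optimal ranking, so that there are $b=\OPT(T)$ upsets. Let $b_y$ be the number of victims of $y$. Call a player \emph{clean} if she is in no upset. For $1\le\theta<n$, let $Y_\theta$ count the players $x\le\theta$ who are ranked behind some player exceeding $\theta$. An inversion in which $y$ precedes $x$ contributes $x$ to $Y_{y-1}$, so the cost is at most $b+\sum_\theta Y_\theta$.

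Put $\Phi(\theta)=\sum_{y>\theta}b_y^2/(y-\theta)^2$. Then
\begin{equation}\label{eq:phi}
\sum_\theta\min(1,\Phi(\theta))\le\sum_y\sum_{d\ge1}\min(1,b_y^2/d^2)\le2b.
\end{equation}
Let $\eta\in(0,1)$ be an absolute constant chosen below. Call $\theta$ \emph{good} if $\Phi(\theta)\le\eta$ and at least half of $(\theta,\theta+d]$ is clean for every $1\le d\le n-\theta$. At most $2b/\eta$ thresholds violate the first condition. At most $4b$ violate the second. To see this, take the smallest violating $\theta$ with a witness $d$, discard the thresholds $\theta,\dots,\theta+d-1$, and repeat. The witnessing intervals are disjoint, and at most $2b$ players are not clean. Since $Y_\theta\le n$, by~\eqref{eq:phi} it suffices to prove
\begin{equation}\label{eq:goal}
\E Y_\theta=O(n\,\Phi(\theta))\quad\text{for every good }\theta.
\end{equation}

Fix a good $\theta$, and write $d_y=y-\theta$. The \emph{leader} of a subtree is the first player in its list who exceeds $\theta$, if there is one. A leader also leads every smaller subtree containing her. We use the following observation about siblings $S$ and $S'$.
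\begin{itemize}
\item[($*$)] Suppose that $y\in S$ is output before $z\in S'$, and that $z$ and all her predecessors in the list of $S'$ are better than $y$. Then $S'$ contains a victim of $y$.
\end{itemize}

For a subtree $S$ other than the root, let $p(S)=\E[\min(1,b_y|S|/n)]$, where $y$ is the leader of $S$ and the term is zero if there is no leader. Its sibling $S'$ has $|S'|\le2|S|$, and $n-|S|\ge n/3$. Conditioning on the contents of $S$ therefore gives
\begin{equation}\label{eq:victim}
\Pr[S'\text{ contains a victim of the leader of }S]\le6p(S).
\end{equation}
Fixing the leaf of one player outside $S$ multiplies the probability of any event determined by $S$ by at most $3$. So if a given clean player occupies a given leaf of $S'$, then~\eqref{eq:victim} still holds with $18p(S)$ on the right.

For $y>\theta$ with $b_y\ge1$, and $0<\mu\le1$, define
\[
g_y(\mu)=\mu\,\min(1,b_y\mu)\,\min\Big(1,\big(d_y\min(\mu,1/b_y)\big)^{-3}\Big).
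\]
This is at most $b_y\mu^2$ when $\mu\le1/d_y$, at most $b_y/(\mu d_y^3)$ when $1/d_y<\mu\le1/b_y$, and at most $\mu b_y^2/d_y^2$ otherwise. Let $\Gamma_h$ be the maximum of $\sum_yg_y(|S|/n)$ over subtrees $S$ at depth $h$. Summing three geometric series gives $\sum_h\Gamma_h\le C'\Phi(\theta)$ for an absolute constant $C'$. We claim that, for an absolute constant $C$,
\begin{equation}\label{eq:claim}
p(S)\le C\sum_yg_y(|S|/n).
\end{equation}
We induct on $|S|$, so assume~\eqref{eq:claim} for the proper subtrees of $S$.

First we show that for a proper subtree $W$ of $S$ and $1\le d\le n-\theta$,
\begin{equation}\label{eq:leader}
\Pr[W\text{ has no leader in }(\theta,\theta+d]]\le\frac{8n}{|W|d}+36CC'\eta.
\end{equation}
Call a clean player $z\in W\cap(\theta,\theta+d]$ \emph{unlucky} if, at some merge on her path within $W$, the leader of the opposite side has a victim on her side. Given her leaf, this has probability at most $18CC'\eta$. Suppose that $W$ has no leader in $(\theta,\theta+d]$. Then along the path of each such $z$, the leader is at some point replaced by a worse one, so $z$ is unlucky by ($*$). The number of clean players in $W\cap(\theta,\theta+d]$ is hypergeometric, with mean $M\ge|W|d/(2n)$. By Chebyshev's inequality it is at most $M/2$ with probability at most $4/M$. By Markov's inequality, at least $M/2$ players are unlucky with probability at most $36CC'\eta$. This proves~\eqref{eq:leader}.

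Let $\delta=1/576$. We will choose $\eta\le\delta/(36CC')$. Put $\mu=|S|/n$, and condition on a player $y>\theta$ with $b_y\ge1$ occupying a given leaf of $S$. Consider the siblings $W$ along her path within $S$ that satisfy
\[
\frac{8n}{\delta d_y}\le|W|\le\frac{\delta n}{b_y}.
\]
Subtree sizes at depth $h$ are within a factor of $2$ of $n/2^h$, so there are at least $\log_2(d_y\min(\mu,1/b_y))-O(1)$ such siblings. If $y$ leads $S$, then by ($*$) each of them contains a victim of $y$ or has no leader in $(\theta,y]$. By~\eqref{eq:leader}, each of these events has probability at most $3\delta$, and so at most $9\delta=1/64$ under our conditioning. They depend on disjoint sets of leaves. Lemma~\ref{lem:BL} gives a factor of $1/8$ for each, so $y$ leads $S$ with conditional probability at most
\[
C\min\Big(1,\big(d_y\min(\mu,1/b_y)\big)^{-3}\Big).
\]
Here $C$ depends only on $\delta$, so the choice of $\eta$ is not circular. Multiplying by $\Pr[y\in S]\min(1,b_y\mu)$ and summing over $y$ proves~\eqref{eq:claim}.

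Finally, consider the first merge in which a player $x\le\theta$ falls behind a player exceeding $\theta$. By ($*$), her side contains a victim of the other side's leader. So by~\eqref{eq:victim} and~\eqref{eq:claim},
\[
\E Y_\theta\le\sum_S6p(S)\,|S'|\le6Cn\sum_h\Gamma_h\le6CC'n\,\Phi(\theta),
\]
which is~\eqref{eq:goal}.
\end{proof}

\subsection{Extension to repeated runs and rank aggregation}

Theorem~\ref{thm:lower} leaves open the possibility of running MergeSort several times and keeping the best ranking. We now rule this out.

\begin{theorem}\label{thm:whp}
There is a constant $c>0$ such that for all integers $1\le k\le cn$, there is a tournament on $n$ players with $\OPT=O(n)$ on which MergeSort has cost at least $cn^2/k$ with probability at least $1-e^{-ck}$.
\end{theorem}

\begin{proof}
Take the largest $L$ with $N=a_{L+1}\le n/k$. For small $c$ we have $L\ge2J$ and $N\ge n/(2k)$. Place $k$ copies of $T_{L,N}$ on consecutive intervals of players, with no other upsets. Then $\OPT=O(kN)=O(n)$.

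Fix a copy. By induction, every list consists of its players better than the copy, then its players in the copy, and then the rest. The middle part is the merge of the children's middle parts. So the order in which the copy is output depends only on the leaves of its own players, in the same way as for the first $N$ players of $T_{L,n}$.

Let $Z_h$ indicate that copy $h$ contributes at least $N^2/100$ to the cost, and let $Z=\sum_hZ_h$. Lemma~\ref{lem:trap} gives $\E Z_h\ge\gamma$. Apply Lemma~\ref{lem:BL} to the map from players to leaves, with $f_h=4^{-Z_h}$. It gives $\E2^{-Z}\le(1-3\gamma/4)^{k/2}$, and hence
\[
\Pr[Z\le\gamma k/4]\le2^{\gamma k/4}e^{-3\gamma k/8}\le e^{-\gamma k/8}.
\]
Outside this event the cost is at least $\gamma n^2/(1600k)$.
\end{proof}

Taking $k=\lceil\log^2n\rceil$ and a union bound, the best of polynomially many runs has ratio $\Omega(n/\log^2n)$ with high probability.

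\begin{definition}
In \emph{Kemeny rank aggregation}, each voter supplies a ranking. The \emph{Kemeny cost} of a ranking is the number of pairs on which it disagrees with a voter, summed over the voters. MergeSort is run on the tournament of pairwise majorities.
\end{definition}

\begin{theorem}\label{thm:kemeny}
MergeSort has approximation ratio $\Omega(n)$ for Kemeny rank aggregation.
\end{theorem}

\begin{proof}
Take $T_{L,n}$ as in Theorem~\ref{thm:lower}. We use two rankings, both with the ordinary players in increasing order. The first puts all blockers at the top, in decreasing order. The second puts the blockers with target $i$ directly behind $O_i$. As in~\eqref{eq:opt}, each has $O(n)$ inversions. Every pair is ordered as in $T_{L,n}$ by at least one of the two: by the first if the winner is a blocker, and by the second if the winner is ordinary.

Take $n^3$ voters with each ranking. Following McGarvey~\cite{McGarvey}, for each pair add two voters who agree with $T_{L,n}$ on that pair and cancel on all others. The majority tournament is now $T_{L,n}$, and the increasing ranking has Kemeny cost $O(n^4)$. With probability at least $\gamma$, MergeSort inverts $\Omega(n^2)$ ordinary pairs, each at a cost of at least $2n^3$.
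\end{proof}

\subsection{Other sorting algorithms}

We close with five more algorithms. Each starts from a uniformly shuffled array.

\begin{definition}
\emph{InsertionSort} moves each player in turn to the left for as long as she beats her left neighbor. \emph{BubbleSort} makes left-to-right passes, exchanging neighbors when the right one wins. In round $r$, \emph{SelectionSort} scans positions $r,\dots,n$, replaces its candidate by any player who beats her, and swaps the final candidate into position $r$. \emph{HeapSort} builds a binary heap from the bottom up, with winners on top. It then repeatedly outputs the root, moves the last player there, and sifts her down. \emph{Binary InsertionSort} inserts each player by binary search, starting at the middle of the sorted prefix.
\end{definition}

\begin{theorem}\label{thm:others}
Even on tournaments with $\OPT=1$, the expected cost can be $\Omega(n^2)$ for InsertionSort, BubbleSort and SelectionSort, $\Omega(n)$ for HeapSort, and $\Omega(\sqrt n)$ for binary InsertionSort.
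\end{theorem}

\begin{proof}
For the first three algorithms we use the superman--kryptonite tournament of~\cite{SSW}, whose only upset is that $n$ beats $1$.

\emph{InsertionSort and BubbleSort.} With constant probability, $n$ starts in the first third of the array and $1$ in the middle third. Both algorithms then bring $n$ immediately to the left of $1$ before $1$ moves. After that neither player moves, and nobody passes them. So everyone who started in the first third precedes everyone who started in the last third. In expectation, $\Omega(n^2)$ of these pairs are inverted.

\emph{SelectionSort.} With constant probability, $1$ starts at a position in $(0.4n,0.9n]$ and $n$ at a position in $(0.9n,n-1]$. In each of the first $\lfloor0.4n\rfloor$ rounds, the candidate becomes $1$, then $n$, and then a player further right. So the players in positions $(0.4n,0.9n]$ are ranked behind all those selected in these rounds. In expectation $0.15n-O(1)$ of the former are at most $0.3n$, and there are always $0.1n-O(1)$ of the latter who exceed $0.3n$.

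\emph{HeapSort.} Let the only upset be that $n$ beats $2$. With probability $\Omega(1/n)$, player $n$ starts at the root and players $1$ and $2$ start in its left subtree. The last sift of the construction then exchanges $n$ with $1$ and stops, since $n$ beats $2$. During the first $\lfloor0.9n\rfloor$ extractions, the right child of the root beats $n$, so no sift enters the left subtree.

Let $m=\lfloor n/20\rfloor$, and consider the positions in $[m,2m-1]$ that lie in the left subtree. Their occupants are not moved during these extractions. After the construction they head correctly ordered heaps of at most $31$ players each, which cover all but $m$ of the at least $(n-1)/2$ players of the left subtree. For large $n$, these heaps contain at least $0.24n$ players who are at most $0.8n$. So at least $0.24n/31$ of their heads are at most $0.8n$. Each such head is ranked behind at least $0.1n-1$ players exceeding $0.8n$. The cost is thus $\Omega(n^2)$ with probability $\Omega(1/n)$.

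\emph{Binary InsertionSort.} First suppose that there are no upsets. With constant probability, player $1$ is inserted into a prefix of length at least $n/2$. Her first opponent is the median of that random prefix, which is within $O(\sqrt n)$ of $n/2$ with probability at least $1/2$, by Chebyshev's inequality. So some fixed player $u$ is this first opponent with probability $\Omega(1/\sqrt n)$. Now let the only upset be that $u$ beats $1$. The execution is unchanged up to that comparison, and $1$ is then placed behind at least $n/4$ players.
\end{proof}

\appendix
\section{Examples of the Coupling and the Piles}\label{app}

\subsection{Example of the maps $\sigma_I$.}
Take a subtree with eight leaves, marked players $u_1,\dots,u_4$, and unmarked players $y,v_1,v_2,v_3$. Match leaves $5,6,7$ with leaves $2,3,4$. The first row below is a bad bracket with $m=4$, and the four rows are its images.
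\[
\begin{array}{l|cccc|cccc}
I=\emptyset & y&v_1&v_2&v_3&u_1&u_2&u_3&u_4\\
I=\{1\} & y&u_1&v_2&v_3&v_1&u_2&u_3&u_4\\
I=\{2\} & y&v_1&u_2&v_3&u_1&v_2&u_3&u_4\\
I=\{1,2\} & y&u_1&u_2&v_3&v_1&v_2&u_3&u_4
\end{array}
\]
The round in which the \emph{first} marked player joins $y$ varies between rows, so it does not reveal the height of the swap. The round in which the \emph{fourth} one joins $y$ does.

\subsection{Example of two piles merging.}
Let $1$ and $2$ be blockers who lose to $7$ and $8$, let $2$ beat $1$, and let there be no other upsets. Merging $(1,4,9)$ with $(7,10)$ gives $(7,[1,4],9,10)$, where square brackets mark the pile. Merging $(2,5,11)$ with $(8,12)$ gives $(8,[2,5],11,12)$. The merge of these two results is
\[
(7,\,8,\,[2,1,4,5],\,9,\,10,\,11,\,12).
\]
The piles have combined into one, with its blockers first and its ordinary players in order. This is why one surviving blocker from each squad of a stage can let a whole pile pass, however many ambushes contributed to it.

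\end{document}
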